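# The Largest Time-Delay Margin of Robot Manipulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much input delay a frictionless manipulator with bounded torques can tolerate under a bounded disturbance, when the controller is arbitrary. Every manipulator can be regulated from speed $V$ with delays up to $(2-o(1))\log V/(\lambda V)$, where $\lambda$ is the largest Lyapunov exponent of its free motion. For a pan–tilt arm on a rail, we prove that no causal controller tolerates more than $(2+o(1))\log V/(\lambda V)$. Hence the global time-delay margin of this arm is zero for every controller, however small the disturbance bound and however large the torque bound.

## 1 Introduction

Manipulators are among the most successful applications of nonlinear control. Their energy balance allows simple feedback laws to regulate them from every initial state [2]. When the torque reaches the joints with a delay, however, the energy argument breaks down. A basic question is then how much delay can be tolerated, and whether the answer can be made independent of the initial state.

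For linear plants, the largest time-delay margin achievable by linear time-invariant feedback has been studied in detail [3]. Chains of integrators, which include manipulators with constant inertia, can be globally stabilized by bounded feedback under any delay [4]. For forward complete nonlinear plants, predictor feedback compensates any delay globally if the model is exact and there is no disturbance [5]. Its robustness to delay errors is known locally [6], and approximate predictors are treated in [7]. For Euler–Lagrange systems with input delay and bounded disturbances, the controllers of [8] and the saturated controller of [9] give semiglobal guarantees, as does the general theory of [10].

To our knowledge, it has remained open whether a better controller could make these guarantees global, and no upper bound on the margin of a manipulator is known that holds for all controllers. The closest impossibility result we know is [11]. It constructs a manipulator that no undelayed PID law with three scalar gains regulates globally.

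In this paper we answer the question negatively and find the exact asymptotics of the margin for a three-joint arm. Cao and Hovakimyan [1] studied the time-delay margin of the $\mathcal L_1$ adaptive controller. They identify a delayed closed loop with an undelayed system driven by an exogenous signal. They construct that signal by induction over delay intervals, and show that it remains admissible when an inner loop is fast enough. This gives a lower bound on the margin of one controller. We use a similar three-system formulation in proving an upper bound for all controllers. The exogenous signal is now the disturbance, which steers the chaotic motion of the arm. Since the torque is committed one delay in advance, a small disturbance can make the arm spin in the direction of the torque that was meant to brake it.

Several other ideas are borrowed. The logarithmic predictability horizon of chaotic motion is classical, although it does not by itself prevent a controller from removing energy. Prescribing a chaotic itinerary by small inputs goes back to [12, 13]. Energy growth by switching between hyperbolic orbits appears in [14, 15]. Our heteroclinic orbits are obtained in the spirit of the collision chains of [16].

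Section 2 collects preliminaries and Section 3 formulates the problem. Sections 4 and 5 present and analyze a predictive controller. Section 6 derives the upper bound. Section 7 combines the two bounds, and Section 8 concludes. The induction that proves the upper bound is in the Appendix.

## 2 Preliminaries

The letters $c,C$ denote positive constants that may change from line to line.

**Definition 1.** An *inertia matrix* is a smooth positive definite matrix $M(q)$, $q\in\mathbb R^n$, such that $M$, $M^{-1}$ and the first two derivatives of $M$ are bounded. The *speed* of a state $x=(q,\dot q)$ is $|\dot q|_q=(\dot q^\top M(q)\dot q)^{1/2}$. The *free motion* $\Phi_t$ is the geodesic flow of $M$.

**Definition 2.** The exponent $\lambda(M)$ is the infimum of all $\lambda'>0$ for which there is a $C$ with $\|D\Phi_t(x)\|\le Ce^{\lambda't}$ for all $t\ge0$ and all $x$ of unit speed.

The exponent is finite by Gronwall's inequality.

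**Lemma 1.** *If $\lambda'>\lambda(M)$, then along every free motion of speed $v$,*
$$\Big\|\frac{\partial\dot q(t)}{\partial\dot q(0)}\Big\|\le Ce^{\lambda'vt},\qquad \Big\|\frac{\partial q(t)}{\partial\dot q(0)}\Big\|\le Cte^{\lambda'vt}.$$

**Proof.** Multiplying the initial velocity by $v$ rescales time by $v$. This gives the first bound, and integration gives the second. $\square$

We use three standard facts.

*Variation of constants.* If a smooth vector field with flow $\Phi$ is perturbed by a bounded measurable term $P(t)$, then
$$x(t)-\Phi_{t-t_0}(x(t_0))=\int_{t_0}^tD\Phi_{t-t'}(x(t'))P(t')\,dt'.\tag{1}$$

*Graph metrics.* Let $G_0$ be a surface metric with curvature $K_0$. The curvature and the geodesics of $G_0+dF^2$ satisfy
$$K=\frac{K_0}{1+|\nabla F|^2}+\frac{\det\operatorname{Hess}F}{(1+|\nabla F|^2)^2},\qquad \nabla_{\dot\gamma}\dot\gamma=-\frac{\operatorname{Hess}F(\dot\gamma,\dot\gamma)}{1+|\nabla F|^2}\nabla F,\tag{2}$$
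where all operators refer to $G_0$. Normal variations of a unit-speed geodesic obey the Jacobi equation $Y''+KY=0$.

*Linearization* [17]. A $C^2$ local diffeomorphism of the plane is $C^1$-conjugate to its linear part near a saddle fixed point.

## 3 Problem Formulation

Consider the manipulator
$$M(q)\ddot q+C_o(q,\dot q)\dot q+g(q)=u(t-\tau)+\sigma(t),\qquad |u|\le\bar u,\quad|\sigma|\le\Delta.\tag{3}$$
Here $M$ is an inertia matrix and $C_o$ is its Coriolis matrix, so that $\dot M-2C_o$ is skew-symmetric and $\|C_o\|\le C|\dot q|$. The gravity torque $g$ is smooth and bounded, the disturbance $\sigma$ is measurable, and $u=0$ for $t<0$. We assume
$$\Delta>0,\qquad \sup|g|+\Delta<\bar u.$$

A *controller* is any causal map from continuous state trajectories to measurable signals $u$ with $|u|\le\bar u$. It knows the model and the delay and measures the state exactly. It may be discontinuous, time-varying, adaptive or infinite-dimensional. For $\tau>0$, the closed loop has a unique solution by the method of steps.

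A delay is *tolerable at speed $V$* if some controller keeps the solution bounded for every initial state of speed at most $V$ and every admissible disturbance. The largest time-delay margin $\mathcal T(V)$ is the supremum of these delays. The problem is to determine $\mathcal T(V)$ for large $V$, and in particular whether it stays away from zero.

## 4 Predictive Controller

Let $q_r$ be a set point, and let $0<\eta\le v_0$ be design parameters.

**Predictor:** The state is propagated by the free motion,
$$(\hat q,\hat v)(t+\tau)=\Phi_\tau(x(t)).\tag{4}$$

**Control Law:** With $v_r(q)=-v_0(q-q_r)/\max(|q-q_r|,1)$, set
$$u(t)=-\bar u\,\frac{\hat z(t+\tau)}{\max(|\hat z(t+\tau)|,\eta)},\qquad \hat z=\hat v-v_r(\hat q).\tag{5}$$

**Delay requirement:** For a fixed $h>0$ with $h\lambda(M)<2$,
$$\tau\le h\log V/V.\tag{6}$$

## 5 Analysis of the Predictive Controller

**Theorem 1.** *For every accuracy $\epsilon_b>0$ there are $v_0,\eta$ with the following property. For all large $V$ and all $\tau$ satisfying (6), every solution of (3)–(5) with initial speed at most $V$ satisfies*
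$$\limsup_{t\to\infty}\,(|q-q_r|+|\dot q|)\le\epsilon_b.$$

**Proof.** Choose $\lambda'>\lambda(M)$ with $h\lambda'<2$. Over a time $\tau$ the speed changes by at most $C\tau\le1/2$. Suppose that it has not exceeded $V+1$ up to a time $t\ge\tau$, and let $v$ be its value at $t$. By (1) and Lemma 1,
$$|\hat q-q|\le C\tau^2e^{\lambda'v\tau},\qquad|\hat v-\dot q|\le C\tau e^{\lambda'v\tau}.$$
The function $e^{\lambda'v\tau}/(1+v)$ is log-convex, so its maximum over $[0,V+1]$ is attained at an end point. Hence (6) gives
$$|\hat q-q|\le e_V,\qquad|\hat v-\dot q|\le e_V(1+|\dot q|),\qquad \lim_{V\to\infty}e_V=0.\tag{7}$$

Define $\kappa$ by $\sup|g|+\Delta=(1-4\kappa)\bar u$, and let $F=u(t-\tau)+\sigma-g$. If a vector $w$ satisfies $|w|\ge2\eta$ and $|\hat z-w|\le\kappa|w|$, then $|\hat z|\ge\eta$, and the unit vectors along $\hat z$ and $w$ differ by at most $2\kappa$. Therefore
$$w^\top F\le-2\kappa\bar u|w|.\tag{8}$$

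For large $V$, (7) allows the choice $w=\dot q$ whenever $|\dot q|\ge4v_0/\kappa$. The speed then decreases at a rate bounded away from zero. It never reaches $V+1$, so (7) holds for all $t\ge\tau$, and eventually $|\dot q|\le Cv_0$.

Now put $z=\dot q-v_r(q)$. Then
$$M\dot z+C_oz=F-M\dot v_r-C_ov_r,$$
and eventually $|M\dot v_r+C_ov_r|\le Cv_0^2\le\kappa\bar u$, provided $v_0$ is small. For large $V$, (8) applies with $w=z$ whenever $|z|\ge2\eta$. In that case $\frac d{dt}(\frac12z^\top Mz)\le-\kappa\bar u|z|$, so eventually $|z|\le C\eta$. For small $\eta/v_0$, the equation $\dot q=v_r(q)+z$ gives $\limsup|q-q_r|\le C\eta/v_0$. Choosing first $v_0$ and then $\eta$ small completes the proof. $\square$

## 6 Time-delay Margin Analysis

### 6.1 The manipulator in the presence of time-delay

Fix any controller. Following [1], we introduce three systems.

**System 1** is the closed loop formed by (3) and the controller.

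**System 2** is the manipulator without delay, driven by a time signal $u_o(t)$ in place of $u(t-\tau)$ and by the exogenous signal $\sigma(t)$. Its state is $x_o(t)$.

**System 3** is the controller, run in open loop on $x_o$. Its output is $u_c(t)$, with $u_c=0$ for $t<0$.

**Lemma 2.** *If*
$$u_o(t)=u_c(t-\tau)\quad\text{for all }t\ge0,\tag{9}$$
*then $x_o$ is the solution of System 1 with disturbance $\sigma$. Moreover, $x_o$ on $[0,t]$ determines the right side of (9) on $[0,t+\tau]$.*

**Proof.** Under (9), the pair $(x_o,u_c)$ satisfies the equations of System 1, whose solution is unique. The second statement is causality. $\square$

It therefore suffices to construct $\sigma$ for System 2, knowing $u_o$ one delay in advance, so that the speed diverges.

### 6.2 Free motion of a pan–tilt arm

A carriage of unit mass slides on a rail and has position $q_1$. It carries a pan joint with angle $\psi$ and axis perpendicular to the rail. The pan link has moment of inertia $\varepsilon^2$ about this axis. A tilt joint with angle $\beta$ holds a unit point mass at the relative position
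$$p=(\sin\beta\cos\psi,\ \sin\beta\sin\psi,\ \cos\beta).$$
All three joints are actuated, and $g=0$. With $f=p_1$ and $\gamma=(\psi,\beta)$,
$$|\dot q|_q^2=2(\dot q_1+\tfrac12\dot f)^2+G_\varepsilon(\dot\gamma,\dot\gamma),\qquad G_\varepsilon=G_0+\varepsilon^2d\psi^2,\qquad G_0=\tfrac12dp_1^2+dp_2^2+dp_3^2.\tag{10}$$
The coordinate $q_1+f/2$ decouples. Under joint forces $(F_1,F_\psi,F_\beta)$, the curve $\gamma$ moves on the torus with metric $G_\varepsilon$ under the force
$$F_\psi\,d\psi+F_\beta\,d\beta-\tfrac12F_1\,df.\tag{11}$$
Below, the speed of $\gamma$ is measured in $G_\varepsilon$. It never exceeds $|\dot q|_q$.

The form $G_0$ is the pullback of the metric of the spheroid with semi-axes $1/\sqrt2,1,1$. The circles $\beta=0$ and $\beta=\pi$ collapse to two antipodal points of its equator, which we call the *singular points*. Let $\rho$ be the $G_0$-distance to the nearer one.

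The reflections $\beta\mapsto-\beta$ and $\beta\mapsto\pi-\beta$ are isometries of $G_\varepsilon$. Hence both circles are closed geodesics, of length $L=2\pi\varepsilon$. They give four unit-speed *spins*
$$\Gamma_\pi^\varsigma,\ \Gamma_0^\varsigma\quad(\varsigma=\pm1),\qquad\text{on which}\quad\dot\psi=\varsigma/\varepsilon,\quad\dot\beta=0,\quad f=0.$$

In Lemmas 3–6, $\varepsilon$ is sufficiently small, the constants do not depend on $\varepsilon$, and geodesics are parametrized by arc length $s$.

**Lemma 3.** *There is $\rho_0>0$ such that, on $\{\rho\le2\rho_0\}$,*
$$-C-\frac{C\varepsilon^2}{(\rho^2+\varepsilon^2)^2}\le K\le C-\frac{c\varepsilon^2}{(\rho^2+\varepsilon^2)^2},\qquad(\rho^2)''\ge\frac{c\rho^2}{\rho^2+\varepsilon^2}.\tag{12}$$
*Elsewhere $|K|\le C$. On the spins, $K=-2\varepsilon^{-2}(1+\sin^2\psi)^{-2}$.*

**Proof.** Use geodesic polar coordinates $(\rho,\alpha)$ of $G_0$ at a singular point. The angle $\psi$ is smooth in $(\rho,\alpha)$ up to $\rho=0$. There $\tan\alpha=\sqrt2\tan\psi$, so $\psi_\alpha=(1+\sin^2\psi)/\sqrt2$.

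In the orthonormal polar frame, the radial, mixed and angular entries of $\operatorname{Hess}\psi$ are $O(1)$, $-\psi_\alpha\rho^{-2}+O(\rho^{-1})$ and $O(\rho^{-2})$, respectively. Thus
$$\rho^2|\nabla\psi|^2=\psi_\alpha^2+O(\rho),\qquad\rho^4\det\operatorname{Hess}\psi=-\psi_\alpha^2+O(\rho).$$
The first formula in (2), with $F=\varepsilon\psi$, gives the statements on $K$.

For small $\rho_0$ we have $\operatorname{Hess}\rho^2\ge G_0$. Since $\psi_\rho=O(1)$, the second formula in (2) gives
$$(\rho^2)''\ge\Big(1-\frac{C\rho\varepsilon^2}{\rho^2+\varepsilon^2}\Big)G_0(\dot\gamma,\dot\gamma)\ge\tfrac12G_0(\dot\gamma,\dot\gamma).$$
Finally, $G_0(\dot\gamma,\dot\gamma)\ge(1+\varepsilon^2|\nabla\psi|^2)^{-1}$. The inequalities extend to $\rho=0$ by continuity. $\square$

In the variable $\psi$, the Jacobi equation along a spin is
$$\frac{d^2Y}{d\psi^2}=\frac{2Y}{(1+\sin^2\psi)^2}.\tag{13}$$
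Its coefficient lies in $[1/2,2]$, so it has a positive Floquet exponent $\lambda_1\in[1/\sqrt2,\sqrt2]$. The spins are therefore hyperbolic, with multipliers $e^{\pm\lambda L}$, where $\lambda=\lambda_1/\varepsilon$.

**Lemma 4.** *For every geodesic segment of length $T$ in $\{\rho\le\varepsilon\}$ there are $\varsigma=\pm1$ and $\psi_0$ such that*
$$\rho/\varepsilon+|\dot\beta|+|\varepsilon\dot\psi-\varsigma|+|\psi-\psi_0-\varsigma s/\varepsilon|\le C\big(e^{-cs/\varepsilon}+e^{-c(T-s)/\varepsilon}\big).$$

**Proof.** We may assume that $T\ge\varepsilon$ and that the segment is near $\beta=0$. By (12), $(\rho^2)''\ge c\rho^2/\varepsilon^2$, and the maximum principle bounds $\rho$.

In the coordinates $(\beta/\varepsilon,\psi)$, the metric $\varepsilon^{-2}G_\varepsilon$ is smooth and nondegenerate uniformly in $\varepsilon$. Hence $|\ddot\beta|\le C/\varepsilon$, and interpolation bounds $\dot\beta$.

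Unit speed gives $|\varepsilon^2\dot\psi^2-1|\le C(\dot\beta^2+\rho^2/\varepsilon^2)$. So $\dot\psi$ has one sign outside end pieces of length $O(\varepsilon)$, which bounds the third term. Integration from the midpoint bounds the fourth. $\square$

**Lemma 5.** *The arm (10) has $\lambda(M)=\lambda$.*

**Proof.** The spins show that $\lambda(M)\ge\lambda$. For the converse, measure normal Jacobi fields by $(\lambda^2Y^2+Y'^2)^{1/2}$.

Along a spin they grow by at most $Ce^{\lambda T}$ over a length $T$. On a segment in $\{\rho\le\varepsilon\}$, Lemma 4 shows that $K$ differs from its value along a spin by a function with $L^1$ norm at most $C/\varepsilon$. By Gronwall's inequality, the growth is again at most $Ce^{\lambda T}$.

Elsewhere, the logarithmic growth rate is at most $\lambda/2+|K|/(2\lambda)$. By convexity of $\rho^2$, a visit to $\{\rho\le\rho_0\}$ has at most one piece in $\{\rho\le\varepsilon\}$ and at most two monotone pieces outside it. On each of the latter, $\rho^2\ge\varepsilon^2+cs^2$, with $s$ measured from the inner end. Thus $\int|K|\,ds\le C/\varepsilon$ there, and a visit of length $T$ contributes a factor at most $Ce^{\lambda T}$.

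Between two visits the geodesic must reach $\rho=2\rho_0$, so it travels a length $T\ge\rho_0$. This contributes at most $e^{3\lambda T/4}\le e^{-\lambda\rho_0/4}e^{\lambda T}$. For small $\varepsilon$, the factor $e^{-\lambda\rho_0/4}$ absorbs the constant from the preceding visit. All normal Jacobi fields therefore grow by at most $Ce^{\lambda s}$.

Tangential variations, and variations of $q_1+f/2$, grow at most linearly. Since the speed of $\gamma$ is at most the total speed, $\lambda(M)\le\lambda$. $\square$

**Lemma 6.** *For all signs $\varsigma,\varsigma'$ there are transversal heteroclinic orbits from $\Gamma_0^\varsigma$ to $\Gamma_\pi^{\varsigma'}$ and from $\Gamma_\pi^\varsigma$ to $\Gamma_0^{\varsigma'}$.*

**Proof.** On an orbit of the unstable manifold of $\Gamma_0^\varsigma$ other than the spin, $\rho^2$ is convex and tends to zero in the past. It increases until it reaches $\rho_0^2$. For the branch with $\beta>0$, the exit vectors at $\rho=\rho_0$ form a smooth closed curve. We show that this curve converges in $C^1$, as $\varepsilon\to0$, to the circle of outward radial vectors of $G_0$. Recall that $G_\varepsilon\to G_0$ smoothly on compact subsets of $\{0<\beta<\pi\}$.

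A limit of exit vectors generates a $G_0$-geodesic along which $\rho$ is nonincreasing in backward time, as long as $\rho>0$. A nonradial geodesic does not have this property. So the exit vectors become radial uniformly.

The tangent to the curve is determined by the unstable Jacobi field $Y$. Its logarithmic derivative $w=Y'/Y$ solves $w'=-w^2-K$. Since $K\le-c/\varepsilon^2$ on $\{\rho\le\varepsilon\}$, comparison gives $w\ge c/\varepsilon$ at $\rho=\varepsilon$.

Fix a small $\rho_1>\varepsilon$. By (12), the orbit reaches $\rho_1$ after a further length at most $C\rho_1$, and $K\le C$ on the way. Hence $0<1/w\le C\rho_1$ there. Let $\varepsilon\to0$ and then $\rho_1\to0$. The line spanned by $(Y,Y')$ at $\rho_0$ converges uniformly to that of the $G_0$-Jacobi field vanishing at the singular point. This is the tangent to the radial circle. The closed curve is therefore locally a graph over $\alpha$, it covers every $\alpha$, and the convergence is $C^1$.

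By reflection and time reversal, the stable manifold of $\Gamma_\pi^{\varsigma'}$ converges likewise to the inward radial circle at the other singular point.

The half-equator $\psi=\pi/2$ joins the two singular points. It has length $\pi$, and $K_0=2$ along it. Since $\sin(\sqrt2\pi)\ne0$, its ends are not conjugate. The two radial families thus meet transversally along it, and this intersection persists for small $\varepsilon$. The reflection $\beta\mapsto\pi-\beta$ gives the orbits in the other direction. $\square$

### 6.3 Steps between the spins

From now on $\varepsilon$ is fixed, and constants may depend on it and on $\bar u,\Delta$. They do not depend on the integer $N$ below unless we say so.

Choose eight heteroclinic orbits as in Lemma 6 and label them by $k$. Call $k'$ a *successor* of $k$ if it leaves the spin at which $k$ arrives. Every $k$ has two successors, and they arrive at spins of opposite signs.

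On a cross-section through a point $x_k$ of each orbit, choose coordinates $(\xi,\zeta)$ in which the unstable manifold is $\{\zeta=0\}$ and the stable manifold is $\{\xi=0\}$. Let $Q_k=[-r,r]^2$. A *step* from $Q_k$ to $Q_{k'}$ follows the orbit $k$, makes $N$ returns near the intermediate spin, and follows $k'$ to its section. The *sign* $\varsigma$ of the step is that of the intermediate spin, so it is determined by $k$.

The next lemma is the usual cross form of a heteroclinic passage [18].

**Lemma 7.** *For small $r$ and large $N$, the free steps are described on a neighborhood of $[-r,r]^2$ by*
$$\xi=\Xi(\xi',\zeta),\qquad\zeta'=Z(\xi',\zeta),$$
*where primes denote the end point. As $N\to\infty$, $\|\Xi\|_{C^1}+\|Z\|_{C^1}\to0$. Moreover, the length $S(\xi',\zeta)$ of the step and the path satisfy*
$$\Big|\frac{\partial\Xi}{\partial\xi'}\Big|\le Ce^{-\lambda NL},\qquad|S-NL|+|DS|\le C,\qquad\int\big(|\dot\psi-\varsigma/\varepsilon|+|\dot\beta|+|\dot f|\big)\,ds\le C.\tag{14}$$

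**Proof.** Linearize the return map of the spin by [17], so that it becomes $\operatorname{diag}(\mu,\mu^{-1})$ with $\mu=e^{\lambda L}$. Let $(A_1,A_2)$ be the forward map from $Q_k$ to this local section. Let $(B_1,B_2)$ be the backward map from $Q_{k'}$ to it. Then $A_1(0,\zeta)=0$ and $B_2(\xi',0)=0$, while $\partial_\xi A_1\ne0$ and $\partial_{\zeta'}B_2\neq0$.

A step is a solution of
$$A_1(\xi,\zeta)=\mu^{-N}B_1(\xi',\zeta'),\qquad B_2(\xi',\zeta')=\mu^{-N}A_2(\xi,\zeta).$$
The implicit function theorem at $\mu^{-N}=0$ gives $\Xi$, $Z$ and their bounds.

The intermediate returns are the points $(\mu^{i-N}B_1,\mu^{-i}A_2)$. The return length is $C^1$ and equals $L$ at the origin, so summing geometric series gives the bounds on $S$. All but a bounded length of the step lies in one segment in $\{\rho\le\varepsilon\}$, and Lemma 4 gives the last bound. $\square$

During a step toward $Q_{k'}$ we apply the disturbance
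$$\sigma=\sigma_0+a\,\sigma_{k'},\qquad |a|\le1,\tag{15}$$
with zero rail component. The term $\sigma_0=\frac\Delta2\dot\gamma/|\dot\gamma|$, with the Euclidean norm, supplies energy. The term $\sigma_{k'}$ steers. It is a smooth function of the unit tangent vector, is bounded by $\Delta/2$, and does no work. Its support is a small flow box on the orbit $k'$ just before $x_{k'}$, which a step meets only at its end.

A normal acceleration $\varphi$ changes the Jacobi equation to $Y''+KY=\varphi$, which is controllable on every interval. We can therefore choose $\sigma_{k'}$ so that its first-order effect on $(\xi',\zeta')$ along the orbit $k'$ is $(b_{k'},0)$, with $b_{k'}>0$. We then fix $r$ so small that this effect is within $b_{k'}/10$ of $(b_{k'},0)$ on all orbits ending near $Q_{k'}$.

Given a reference speed $W$, describe a solution at a section by $y=(\xi,\zeta,\nu,\theta)$. Here $(\xi,\zeta)$ locates its unit tangent vector, $\nu W$ is its speed, and $\theta=Wt$. We consider only $\nu\in[1/2,2]$.

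A *cone curve* is a graph over an interval of $\xi$, with $(\xi,\zeta)\in Q_k$, whose increments satisfy
$$|\delta\zeta|\le|\delta\xi|,\qquad|\delta\nu|\le|\delta\xi|,\qquad|\delta\theta|\le A|\delta\xi|.$$
It is *full* if the interval is $[-r,r]$. Write $I(\bar\xi,\ell)=[-r,r]\cap[\bar\xi-\ell,\bar\xi+\ell]$.

**Lemma 8.** *There are $A,b>0$, independent of $N$, and $\Lambda=ce^{\lambda NL}$ such that the following holds for large $N$, all $W\ge W(N)$, and every measurable $u_o$ with $|u_o|\le\bar u$.*

*(a) Let $a=0$. The image of a full cone curve in $Q_k$ contains a full cone curve in either successor. If a cone curve lies over $I(\bar\xi,\ell)$ and its point over $\bar\xi$ makes a step to $\bar y'$, then its image contains a cone curve through $\bar y'$ over $I(\bar\xi',\Lambda\ell)$. In both cases $|\delta\xi'|\ge\Lambda|\delta\xi|$.*

*(b) If a point with $\nu=1$ makes a step to $\bar y'$ with $a=0$, then the end points obtained for $|a|\le1$ contain a cone curve through $\bar y'$ over $I(\bar\xi',b/W^2)$.*

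*(c) A step that starts at speed $W$ lasts $(NL+O(1))/W$. Its final speed $W'$ satisfies $|W'^2-W^2|\le C_N$, where $C_N$ depends on $N$, and*
$$\tfrac12(W'^2-W^2)\ge\frac{\varsigma W}{\varepsilon}\int_{\rm step}u_{o,\psi}\,dt+cN-C.\tag{16}$$

**Proof.** In the time $\theta$, the dynamics is the geodesic flow plus $W^{-2}$ times a bounded term that is smooth in the state and measurable in time. A step has bounded duration for fixed $N$.

By (1) and Gronwall's inequality, the difference from the free flow is $W^{-2}$ times a bounded function that is Lipschitz in the initial state, in $a$, and in the initial and final times. No regularity of $u_o$ is needed, since it enters only through the integral in (1). Transversality to the final section then shows that the forced step map is the free one plus $W^{-2}R(y,a)$. The function $R=(R_1,\dots,R_4)$ is bounded and Lipschitz, with constants that depend on $N$ but not on $W$ or $u_o$. Extend it, with the same properties, from a neighborhood of the set of starting points of steps to the whole square.

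(a) A point $y(\xi)$ of the curve reaches the coordinate $\xi'$ when
$$\xi=\Xi\big(\xi'-W^{-2}R_1(y(\xi),0),\ \zeta(\xi)\big).$$
For large $N$, and then large $W$, the right side takes values in $(-r,r)$. It has Lipschitz constant at most $1/2$ in $\xi$ and at most $1/(2\Lambda)$ in $\xi'$. It is thus a contraction of $[-r,r]$ in the first case. In the second case it is a contraction of $I(\bar\xi,\ell)$ whenever $|\xi'-\bar\xi'|\le\Lambda\ell$.

Its fixed point is the starting point of a true step, and $|\delta\xi|\le|\delta\xi'|/\Lambda$. Lemma 7 gives $|\delta\zeta'|\le|\delta\xi'|$. Also $|\delta\nu'|\le2|\delta\xi|\le|\delta\xi'|$. The free step advances $\theta$ by $S/\nu$, so
$$|\delta\theta'|\le(A+CN)|\delta\xi|+C|\delta\xi'|\le A|\delta\xi'|.$$
The last inequality holds if $A$ is fixed large and $N$ is then large, because $\Lambda/N\to\infty$.

(b) By (1), a change $\delta a$ moves the end point by $W^{-2}\delta a$ times the first-order effect of $\sigma_{k'}$, with an error $O(W^{-4}|\delta a|)$ for fixed $N$. The $\xi'$-component of that effect is at least $0.9b_{k'}$, and the $\zeta'$-component is at most $0.1b_{k'}$ in modulus. The $\nu'$-component vanishes, and the $\theta'$-component is bounded independently of $N$. Take $b=\frac12\min_k b_k$ and enlarge $A$ if necessary.

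(c) In the time $\theta$, the forced path is $C^1$-close to the free one, with an error that tends to zero as $W\to\infty$. This gives the duration and the bound $C_N$. By (11) and (14), the work of $u_o$ is the first term on the right of (16), up to $O(1)$. The work of $\sigma_0$ is at least $c$ times the length of the step, and that of $\sigma_{k'}$ is zero. $\square$

### 6.4 Time-delay margin of the closed-loop system

**Theorem 2.** *Consider the arm (10) with $\varepsilon$ sufficiently small. Let $0<\Delta<\bar u$ and $h>2/\lambda$. There are $V_*,c>0$ such that, for every $V\ge V_*$, every $\tau\ge h\log V/V$ and every controller, some initial state of speed $V$ and some disturbance with $|\sigma|\le\Delta$ produce a solution with*
$$|\dot q(t)|_{q(t)}\ge V-1+ct\qquad\text{for all }t\ge0.$$

The proof is given in the Appendix.

## 7 Main Results

Theorems 1 and 2, together with Lemma 5, give the following.

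**Theorem 3.** *Every manipulator (3) satisfies*
$$\liminf_{V\to\infty}\frac{V\,\mathcal T(V)}{\log V}\ge\frac2{\lambda(M)},$$
*where $2/0=\infty$. For the arm (10) with $\varepsilon$ sufficiently small, and for all $0<\Delta<\bar u$,*
$$\lim_{V\to\infty}\frac{V\,\mathcal T(V)}{\log V}=\frac2{\lambda(M)}=\frac{2\varepsilon}{\lambda_1},$$
*where $\lambda_1$ is the Floquet exponent of (13).*

**Corollary 1.** *For this arm and any $\tau>0$, no controller keeps all solutions bounded.*

The limit does not depend on the torque bound or on the disturbance bound. It is attained by the static feedback (4)–(5), so adaptation, memory and larger actuators cannot improve the leading term.

Both the delay and the disturbance are needed in Corollary 1. If $\tau=0$, the prediction is exact. If $\sigma=0$, the predictor of [5], which uses the past input, is exact. In either case (7) holds with $e_V=0$ at all speeds, and the proof of Theorem 1 shows that (5) achieves any prescribed accuracy from every initial state.

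## 8 Conclusion

We have shown that a frictionless manipulator with bounded torques need not admit any globally bounding controller under input delay and disturbance. Semiglobal guarantees are therefore the best possible for this class. The margin $2\log V/(\lambda V)$ is asymptotically achievable for every manipulator with $\lambda>0$, and it is asymptotically optimal for a three-joint arm.

We do not claim that this bound is optimal for each manipulator. The upper bound uses the torque limit, the absence of viscous friction, and the decoupling of the prismatic joint. It does not decide the case of unlimited torques or of arms with only revolute joints.

## Appendix

**Proof of Theorem 2.** We construct System 2 step by step, with $u_o$ defined by (9). Let $t_n$ and $V_n$ be the time and the speed of $\gamma$ at the $n$-th section, with $t_0=0$ and $V_0=V$. Step $n$ runs from section $n$ to section $n+1$. A *plan* at stage $n$ is a continuation of the solution from $t_n$, with $a=0$, through prescribed squares up to some section $k_n$.

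*Step 1: Constants and the first plan.* Let $S_N=NL+C$, with $C$ so large that a step at speed $W(1+o(1))$ lasts at most $S_N/W$ for large $W$. Since $\log\Lambda/S_N\to\lambda$ as $N\to\infty$, for large $N$ we can choose $h'$ with
$$2/\log\Lambda<h'<h/S_N.$$
We fix such an $N$, large enough also for Step 3, and put $m(W)=\lceil h'\log W\rceil$. If $V$ is large, then every $W\ge V$ satisfies
$$\Lambda^{m(W)-2}\,\frac b{W^2}\ge2r,\qquad\frac{(m(W)+3)S_N}W<\frac{h\log W}W\le\tau.\tag{17}$$
By Lemma 8(c), over $m(W)+3$ steps starting at speed $W$ the speed remains $W(1+o(1))$. All the steps and time windows used at stage $n$ will therefore lie in $[t_n,t_n+\tau)$. On this interval $u_o$ is known, by Lemma 2.

Start with the full cone curve $\zeta=0$, $\nu=1$, $\theta=0$ in any square, with $W=V$ and $\dot q_1+\dot f/2=0$. Apply Lemma 8(a) $k_0=m(V)$ times, with arbitrary successors. Choose a point of the last curve, and take its preimage as the initial state. This state has speed $V$ and comes with a plan up to section $k_0$. During steps $0,\dots,k_0$ we have $u_o=0$.

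*Step 2: Extension of the plan.* Suppose that the solution has been constructed up to $t_n$, that
$$V_{i+1}^2\ge V_i^2+1\qquad(i<n),\tag{18}$$
and that there is a plan up to $k_n$, where $k_n=n+m(V_{n-1})$ for $n\ge1$. For large $V$, $m(V_n)-m(V_{n-1})\in\{0,1\}$. Take $W=V_n$.

Vary the parameter $a$ in step $n$ only. By Lemma 8(b), this gives a cone curve through the planned point at section $n+1$. Apply Lemma 8(a) along the plan. There are at least $m(V_n)-2$ such steps, so by (17) we obtain a full cone curve at section $k_n$.

Now extend this curve by one or two steps, to section $k_{n+1}=n+1+m(V_n)$, choosing successors as follows. Given the full curve at section $i$, let $\bar t_i$ be the time at its point with $\xi=0$, and set
$$J_{i+1}=[\,\bar t_i+NL/V_n,\ \bar t_i+2NL/V_n\,].$$
The choice of the square at section $i+1$ fixes the sign $\varsigma_{i+1}$ of step $i+1$. Choose it so that
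$$\varsigma_{i+1}\int_{J_{i+1}}u_{o,\psi}\,dt\ge0.\tag{19}$$

Finally, choose a point of the full curve at section $k_{n+1}$. Its preimage determines a value of $a$. Execute step $n$ with this value. The remainder of the chosen trajectory is a plan at stage $n+1$. It used $u_o$ only before $t_n+\tau$, so later outputs of the controller do not affect it.

*Step 3: Energy balance.* We verify (18) for step $n$. If $n\le k_0$, the integral in (16) vanishes, and (18) holds for large $N$.

Otherwise, put $i=n-1$, and let $n_0$ be the stage at which $\varsigma_n$ was chosen. The plan selected at that stage passes through the full curve at section $i$. Its time there differs from $\bar t_i$ by at most $Ar/V_{n_0}$.

At each stage $j$ with $n_0<j<i$, the old and new plans lie on common cone curves from section $j+1$ to section $k_j$. By the expansion in Lemma 8(a), their times at section $i$ differ by at most
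$$2Ar\,\Lambda^{-(k_j-i)}/V_j.$$
The integers $k_j$ exceed $i$ and increase strictly, and $V_j=V_n(1+o(1))$ for $n_0\le j\le n$. Summing the geometric series gives $|t_i-\bar t_i|\le C/V_n$.

By Lemma 8(c), the end points of $[t_n,t_{n+1}]$ then differ from those of $J_n$ by at most $C/V_n$. Hence (16) and (19) yield
$$\tfrac12(V_{n+1}^2-V_n^2)\ge cN-C.$$
These constants do not depend on $N$, so our choice of a large $N$ gives (18). This closes the induction.

Since $V_n^2\le V^2+C_Nn$, we have $\sum1/V_n=\infty$, and so $t_n\to\infty$. Moreover,
$$V_{n+1}-V_n\ge\frac1{3V_n}\ge\frac{t_{n+1}-t_n}{3S_N}.$$
The speed changes by $o(1)$ within a step, so it is at least $V-1+t/(3S_N)$ for all $t$. Evaluated along the constructed trajectory, (15) is a measurable time signal bounded by $\Delta$. Condition (9) holds by construction, and Lemma 2 shows that this trajectory solves System 1. $\square$
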